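\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vt}{\mathbf t}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Optimal root finding in infection trees on transitive graphs}
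\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infection spreads through a known graph $G$ from an unknown source, crossing each edge at rate one. We observe the subtree of $G$ along which the first $n$ vertices were infected, without times or directions. Let $K(\eps)$ be the number of guesses needed to find the source with probability $1-\eps$ when $n$ is large. We answer this question on every infinite vertex-transitive graph. The line $\bZ$ is the only such graph on which $K(\eps)$ is infinite. On all others, with $L=\log(1/\eps)$ and $V(r)$ the volume of a ball of radius $r$,
\[
c\sqrt L\,V(c\sqrt L)/\log L\le K(\eps)\le C\sqrt L\,V(C\sqrt L).
\]
Under polynomial growth of degree $d$, and in particular for the Eden tree in $\bZ^d$ with $d\ge2$, the exact order is $L^{(d+1)/2}$. Under exponential growth it is $\exp(\Theta(\sqrt L))$, as it is on every nonamenable graph of bounded degree. The branching process methods used for earlier models of growing trees do not apply here. We use instead an identity, valid on every graph: the unit flow along the infection tree equals the gradient of the ages of the vertices, up to a martingale controlled by Dirichlet energy.
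\end{abstract}

\section{Introduction}\label{sec:int}

\subsection{Motivation}
Network archaeology asks what the present state of a growing network reveals about its past. Its basic problem is to recover the first vertex. Bubeck, Devroye and Lugosi \cite{BDL} found that in uniform and preferential attachment trees this can be done with a number of guesses that depends on the error tolerance but not on the size of the tree. Banerjee and Bhamidi \cite{BB} extended this to general attachment functions by analyzing Jordan centrality in a continuous time branching process. For an infection spreading on a regular tree, the optimal number of guesses was found in \cite{ABFKLT}, following \cite{SZ,KL}.

These results rest on the fact that, in continuous time, disjoint subtrees grow independently. This fails when an infection spreads on a contact network with cycles, because different branches then compete for the same vertices. On $\bZ^d$ the resulting tree is the geodesic tree of first-passage percolation, for which there is no urn or branching description. Khim and Loh \cite{KL} named confidence sets on more general graphs as the main direction for further research. This paper constructs such sets from the undirected infection tree and shows that their size is essentially optimal.

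\subsection{Model definition}\label{sec:model}
Let $G$ be an infinite connected simple graph with maximum degree $D<\infty$, and fix a vertex $o$, the \emph{root}. Grow subtrees $\{\cT(n):n\ge1\}$ of $G$ as follows.
\begin{enumerate}[(i)]
\item $\cT(1)$ is the single vertex $o$.
\item Given $\cT(n)$, choose uniformly an edge of $G$ with exactly one endpoint in $\cT(n)$. Add this edge and its other endpoint to obtain $\cT(n+1)$.
\end{enumerate}
We call $\cT(n)$ the \emph{infection tree} and write $\pr_o$ for the law of the process. This is uniform attachment inside a host graph. It is also known as the SI model, Richardson's model or the bond Eden model.

\subsection{Root finding algorithms}
The observer knows $G$ and sees $\cT(n)$ as an undirected subgraph of $G$. Thus it is known which contacts carried the infection, but not when or in which direction.

\begin{defn}[Root finding algorithm]
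A map $H$ assigning to each finite subtree of $G$ a set of at most $K$ vertices is a budget $K$ root finding algorithm with error tolerance $\eps$ if
\[
\liminf_{n\to\infty}\ \inf_o\ \pr_o\big(o\in H(\cT(n))\big)\ge1-\eps .
\]
The optimal budget $K(\eps)$ is the least such $K$, or $\infty$ if there is none.
\end{defn}

When $G$ is a regular tree, this observation is equivalent to the unlabelled tree used in \cite{KL,ABFKLT}. A \emph{centrality measure} $\Psi$ gives a score $\Psi_\vt(v)$ to each vertex $v$ of each finite subtree $\vt$. We write $H_{K,\Psi}(\vt)$ for the $K$ vertices of smallest score, with ties broken arbitrarily, or for all of $\vt$ if it has fewer than $K$ vertices.

\subsection{Informal description of our aims and results}
The paper has two aims.
\begin{enumerate}[(a)]
\item \textbf{The optimal budget.} We show that on transitive graphs other than $\bZ$ the optimal budget is governed by volume growth alone. The upper bounds come from centrality measures that keep the root among the top $K$ vertices at all times simultaneously. The lower bounds apply to every algorithm.
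\item \textbf{Reading time from the tree.} We show that the infection tree determines the ages of its vertices through a discrete Poisson equation with a small random error. On any transient graph, the age of a vertex can therefore be estimated from the degrees in the tree, with an error that stays bounded as the tree grows.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:not} sets up notation, Section \ref{sec:main} states the results and Section \ref{sec:disc} discusses related work. Sections \ref{sec:flows}--\ref{sec:linear} contain the proofs.

\section{Preliminaries}\label{sec:not}

\subsection{Mathematical notation}
Distances, diameters and balls $B(x,r)$ refer to the graph metric of $G$. Put
\[
V(r)=\sup_x|B(x,r)|,\qquad \underline V(r)=\inf_x|B(x,r)|,
\]
so that $V(r)\le D^{r+1}$. The edge boundary of a set $A$, directed outwards, is $\partial A$. The path from $x$ to $y$ in the tree under consideration is $[x,y]$. Constants $c,C>0$ depend only on $G$ and may change from line to line.

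A \emph{flow} is an antisymmetric function $b$ on directed edges. We write
\[
\dv b(x)=\sum_{y\sim x}b(x,y),\qquad \ip b{b'}=\tfrac12\sum_{(x,y)}b(x,y)b'(x,y),\qquad \|b\|^2=\ip bb,
\]
and $\nabla\phi(x,y)=\phi(x)-\phi(y)$. For a finite subtree $\vt$ and $v\in\vt$, let $\theta^v_\vt$ be the flow that equals $1$ on each edge of $\vt$ directed away from $v$, and vanishes off $\vt$. Changing the root reverses one path, so
\begin{equation}\label{eq:reroot}
\ip b{\theta^u_\vt}-\ip b{\theta^v_\vt}=2\sum_{e\in[u,v]}b(e),
\end{equation}
where the edges are directed from $u$ to $v$.

\subsection{Assumptions on the host graph}
Our main upper bound needs the following connectivity property.

\begin{ass}\label{ass:flow}
There is $C_0\ge1$ with the following property. For every integer $r\ge1$ and all finite connected sets $S,S'$ of diameter at least $r$, there is a flow $b$ with
\[
\dv b=\nu-\nu',\qquad \|b\|_\infty\le C_0,\qquad \|b\|^2\le C_0\,r\diam(S\cup S'),
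\]
where $\nu,\nu'\ge0$ are supported on $S,S'$ respectively and each has total mass $r$.
\end{ass}

\begin{prop}\label{prop:ass}
Assumption \ref{ass:flow} holds in each of the following cases:
\begin{enumerate}[(i)]
\item simple random walk on $G$ satisfies $p_k(x,y)\le Ck^{-2}$ for all $x,y$ and $k\ge1$;
\item $G$ is quasi-isometric to $\bZ^d$ for some $d\ge2$.
\end{enumerate}
In particular it holds if $G$ is nonamenable, or if $G$ is transitive and not of linear growth.
\end{prop}

We use three known facts about infinite transitive graphs.
\begin{enumerate}[(F1)]
\item If $\liminf_r V(r)/r^k<\infty$ for some $k$, then $G$ is quasi-isometric to a nilpotent group, and $cr^d\le V(r)\le Cr^d$ for $r\ge1$ and an integer $d\ge1$. If $d\le3$, then $G$ is quasi-isometric to $\bZ^d$. This follows from the theorems of Gromov, Trofimov and Bass--Guivarc'h; see \cite[Section 5]{Woess}.
\item If $V(r)\ge cr^4$, then $p_k(x,y)\le Ck^{-2}$ \cite[Sections 5 and 14]{Woess}.
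\item If $G$ has linear growth, then it has two ends, and some automorphism generates a group with finitely many vertex orbits \cite{IS,JW}.
\end{enumerate}

\subsection{First-passage percolation}
Give the edges independent rate one exponential weights $\omega_e$. The \emph{passage time} of a path is the sum of its weights. Let $T(x)$ be the least passage time from $o$ to $x$, and let $A(s)=\{x:T(x)\le s\}$. The optimal paths form a spanning tree $\cT(\infty)$ of $G$. By lack of memory, each edge of $\partial A(s)$ transmits the infection at rate one. So if $\tau_n$ is the time at which $A(s)$ reaches size $n$, we may take $\cT(n)$ to be the restriction of $\cT(\infty)$ to $A(\tau_n)$. The total rate is at most $D|A(s)|$, so $\tau_n\to\infty$ almost surely. The \emph{age} of $x$ in $\cT(n)$ is
\[
h_n(x)=(\tau_n-T(x))_+ .
\]
For any fixed set $F$ of $k\ge1$ edges and any $x>0$, we have the standard bounds
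\begin{equation}\label{eq:gamma}
\pr\Big(\sum_{e\in F}\omega_e\le x\Big)\le\Big(\frac{ex}k\Big)^k,\qquad
\pr\Big(\sum_{e\in F}\omega_e\ge x\Big)\le2^ke^{-x/2}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Bounds for root finding algorithms}
In this subsection $L=\log(1/\eps)$, and bounds involving $L$ are asserted for all sufficiently small $\eps$.

\begin{theorem}[Optimal budget on transitive graphs]\label{thm:main}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph.
\begin{enumerate}[(a)]
\item If $G=\bZ$, then $K(\eps)=\infty$ for every $\eps\in(0,1)$.
\item If $G\ne\bZ$, then
\[
\frac{c\sqrt L\;V(c\sqrt L)}{\log L}\le K(\eps)\le C\sqrt L\;V(C\sqrt L).
\]
\item If $G\ne\bZ$ has polynomial growth of degree $d$, then
\[
cL^{(d+1)/2}\le K(\eps)\le CL^{(d+1)/2}.
\]
\end{enumerate}
\end{theorem}

Part (a) is classical \cite{SZ} and is included for contrast. Parts (b) and (c) follow from Proposition \ref{prop:ass}, (F1) and the next two theorems, which also cover graphs without symmetry.

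\begin{theorem}[Budget sufficiency bounds]\label{thm:upper}
Suppose that $G$ satisfies Assumption \ref{ass:flow}, or that $G\neq\bZ$ is transitive of linear growth. There is a centrality measure $\Psi$, not depending on $\eps$, such that with $K=\lceil C\sqrt L\,V(C\sqrt L)\rceil$,
\[
\inf_o\ \pr_o\big(o\in H_{K,\Psi}(\cT(n))\text{ for all }n\ge1\big)\ge1-\eps .
\]
\end{theorem}

\begin{theorem}[Budget necessary bounds]\label{thm:lower}
\leavevmode
\begin{enumerate}[(a)]
\item For every $G$ we have $K(\eps)\ge c\sqrt L\;\underline V(c\sqrt L)/\log L$.
\item Suppose that $cr^d\le\underline V(r)\le V(r)\le Cr^d$ for all $r\geq1$, where either $d>1$, or $d=1$ and $G$ is transitive. Then $K(\eps)\ge c'L^{(d+1)/2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Special cases]
\leavevmode
\begin{enumerate}[(a)]
\item \textbf{Lattices:} on $\bZ^d$ with $d\ge2$, $K(\eps)=\Theta\big((\log\frac1\eps)^{(d+1)/2}\big)$.
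\item \textbf{The ladder:} on $\bZ\times\{0,1\}$, $K(\eps)=\Theta(\log\frac1\eps)$.
\item \textbf{Exponential growth:} on every transitive graph of exponential growth, and on every nonamenable graph of bounded degree, $K(\eps)=\exp\big(\Theta(\sqrt{\log(1/\eps)})\big)$.
\end{enumerate}
\end{corollary}

\begin{rem}
The exponent $(d+1)/2$ has a geometric meaning. With probability $e^{-O(L)}$, the infection first runs quickly along a network of paths of total length $L$. At a similar cost, the root can be hidden anywhere within distance $\sqrt L$ of this network. That region has volume $L\cdot L^{(d-1)/2}$.
\end{rem}

\subsection{Flows and ages}
The upper bounds rest on the following result, which holds on every $G$. For a flow $b$, define
\[
N_n(b)=\ip b{\theta^o_{\cT(n)}}-\sum_x\dv b(x)\,h_n(x).
\]
Summation by parts gives $N_n(b)=\ip b{\theta^o_{\cT(n)}-\nabla h_n}$.

\begin{theorem}[Flow identity]\label{thm:flow}
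Let $\|b\|<\infty$. Under $\pr_o$, the sequence $(N_n(b))_{n\ge1}$ is a mean zero martingale with $\E N_n(b)^2\le\|b\|^2$. If $\|b\|_\infty\le1/2$, then for all $x>0$,
\[
\pr_o\Big(\sup_n|N_n(b)|\ge\|b\|^2+x\Big)\le2e^{-x}.
\]
\end{theorem}

On a transient graph let $g(x,y)=\sum_{k\ge0}p_k(x,y)/\deg(y)$ be the Green function, and put
\[
\hat h_n(x)=\sum_{y\in\cT(n)}g(x,y)\big(\deg_{\cT(n)}(y)-2\big).
\]
This is computed from the undirected tree.

\begin{corollary}[Estimating ages]\label{cor:age}
If $G$ is transient, then for all $n$ and $x$ the variable $\hat h_n(x)-h_n(x)$ has mean $-2g(x,o)$ and variance at most $g(x,x)$.
\end{corollary}

For example, on $\bZ^3$ the infection time of any given vertex, measured back from the present, can be estimated with mean squared error bounded by an absolute constant.

\section{Discussion}\label{sec:disc}

\subsection{Related work}
Source detection for this model began with Shah and Zaman \cite{SZ}. They showed that one guess succeeds with positive probability on regular trees of degree at least three, but not on $\bZ$. Khim and Loh \cite{KL} constructed confidence sets on regular trees. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{ABFKLT} proved that the optimal budget there, and for uniform attachment, is $\exp(\Theta(\sqrt{\log(1/\eps)}))$. Theorem \ref{thm:main} contains their result for each fixed regular tree, although their constants are also uniform in the degree. For other attachment trees see \cite{BDL,BB,CX,CCLLR}.

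Dawkins, Li and Xu \cite{DLX} construct confidence sets with guaranteed coverage on arbitrary networks. We know of no earlier bound on their size, or on that of any other confidence set for this model on $\bZ^d$, that is independent of $n$. Root finding from a graph embedded in an ambient space has been studied for nearest neighbor trees \cite{BMMS} and for the trace of a random walk on a transitive graph \cite{GKP}. For the walk, the source cannot be located on recurrent transitive graphs. For the infection tree, by contrast, it can be located on $\bZ^2$ and even on the ladder.

Two ideas in the proofs have earlier sources. Lyons, Pemantle and Peres \cite{LPP} connected exponential first-passage percolation with electrical networks, showing that expected passage time is at least effective resistance. Theorem \ref{thm:flow}, which comes from the usual likelihood ratio for a change of jump rates, is in the same spirit, and Lemma \ref{lem:strict} is a strict form of their inequality. Hiding the root at the end of a path whose side branches are delayed is the idea behind the lower bounds in \cite{BDL,ABFKLT}. Lemma \ref{lem:reroot} is a version of it for general graphs.

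\subsection{Other observation schemes}
The lower bounds apply a fortiori to an observer who sees only the infected set, or only the unlabelled tree. The upper bounds use the tree together with its position in $G$, and we do not treat those two weaker observations. The upper bounds also rely on exponential transmission times. For graphs of intermediate growth we have not removed the factor $\log L$ in Theorem \ref{thm:main}(b).

\subsection{Proof outline}
Ages decrease along every path leaving the root. By Theorem \ref{thm:flow}, a flow between two pieces of a path measures their difference in average age. Our centrality measure penalizes a candidate $v$ for any path from $v$ along which ages appear to increase. The true root receives a small penalty. If $v$ does too, then ages are nearly constant along $[o,v]$, so the infection crossed every part of this path abnormally fast. A Peierls argument at scale $\sqrt L$ shows that all such paths together are covered by about $\sqrt L$ balls of radius $O(\sqrt L)$.

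For the lower bounds we show that moving the root to $w$ costs a factor exponential in the sum of the infection times of the ancestors of $w$. We then plant a fast network that makes this sum $O(L)$ for many vertices $w$.

Graphs of linear growth do not carry large flows. There the direction of travel is detected because passage time strictly exceeds resistance, except on $\bZ$.

\section{Proofs: Flows}\label{sec:flows}

\subsection{Proof of Theorem \ref{thm:flow} and Corollary \ref{cor:age}}
Condition on the process up to time $\tau_k$. Write $A=A(\tau_k)$ and $q=|\partial A|$. The next edge $e_k$ is uniform on $\partial A$, and $E_k=\tau_{k+1}-\tau_k$ is an independent exponential variable of rate $q$. By antisymmetry,
\[
\beta_k:=\sum_{e\in\partial A}b(e)=\sum_{x\in A}\dv b(x).
\]
During this step the ages in $A$ increase by $E_k$ and all other ages stay zero. Hence $N_1(b)=0$ and
\[
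N_{k+1}(b)-N_k(b)=b(e_k)-\beta_kE_k .
\]
Both $b(e_k)$ and $\beta_kE_k$ have conditional mean $\beta_k/q$, and $\beta_k E_k$ has conditional second moment $2(\beta_k/q)^2$. So the increment has conditional mean zero, and its conditional second moment equals that of $b(e_k)$. The edges $e_k$ are distinct, which gives
\[
\E N_n(b)^2=\E\sum_{k<n}b(e_k)^2\le\|b\|^2.
\]

If $\|b\|_\infty\le1/2$, then the conditional mean of $(1+b(e_k))e^{-\beta_kE_k}$ is
\[
\Big(1+\frac{\beta_k}q\Big)\frac q{q+\beta_k}=1 .
\]
Thus $M_n=\prod_{k<n}(1+b(e_k))e^{-\beta_kE_k}$ is a positive martingale of mean one. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we have $M_n\ge\exp(N_n(b)-\|b\|^2)$. The maximal inequality, applied for $b$ and for $-b$, proves the theorem.

For the corollary take $b=\nabla g(x,\cdot)$, which has divergence $\delta_x$ and energy $g(x,x)$. Counting children and parents gives, for any function $\phi$,
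\[
\ip{\nabla\phi}{\theta^o_\vt}=\sum_{y\in\vt}\phi(y)(\deg_\vt(y)-2)+2\phi(o).
\]
Therefore $N_n(b)=\hat h_n(x)+2g(x,o)-h_n(x)$. \qed

\subsection{Proof of Proposition \ref{prop:ass}}
Write $R=\diam(S\cup S')$, so that $R\ge r$.

\emph{Case (i).} The Carne--Varopoulos bound \cite[Chapter 13]{LP} states that $p_k(x,y)\le2\sqrt D\,e^{-\dist(x,y)^2/2k}$. Using it for $k\le\dist(x,y)^{3/2}$, and the hypothesis for larger $k$, we get
\[
g(x,y)\le C(1+\dist(x,y))^{-3/2}.
\]
Since $S$ is connected and has diameter at least $r$, it contains points $x_0,\dots,x_{r-1}$ with $\dist(x_0,x_i)=i$. For any $y$ we have $\dist(x_i,y)\ge|i-\dist(x_0,y)|$. So $u=\sum_ig(x_i,\cdot)$ is bounded by a constant. Moreover
\[
\dv\nabla u=\sum_i\delta_{x_i},\qquad \|\nabla u\|^2=\sum_iu(x_i)\le Cr .
\]
Define $u'$ in the same way from $S'$, and take $b=\nabla(u-u')$.

\emph{Case (ii).} For $r$ below a fixed constant, send mass $r$ along one shortest path from $S$ to $S'$. For larger $r$, let $\Phi:G\to\bZ^d$ be a quasi-isometry with quasi-inverse $\Phi'$. Some coordinate has range at least $cr$ on $\Phi(S)$. Since $S$ is connected, it takes at least $k=\lceil c'r\rceil$ distinct values there, where $0<c'\le1$. So we can choose $x_1,\dots,x_k\in S$ whose images $z_a=\Phi(x_a)$ have distinct $i$-th coordinates for some $i$. Choose $x'_a\in S'$, $z'_a$ and $i'$ likewise.

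If $i\ne i'$, join $z_a$ to $z'_a$ by first correcting all coordinates other than the $i$-th, and then the $i$-th. The first legs lie in distinct hyperplanes orthogonal to direction $i$. The second legs lie in distinct hyperplanes orthogonal to direction $i'$. So each lattice point is on at most two legs. If $i=i'$, pick $j\ne i$ and use this construction twice, passing through the points $z_1+ae_j$. In both cases the paths have length at most $CR$.

Replace each lattice step $uu'$ by a shortest path from $\Phi'(u)$ to $\Phi'(u')$, and join the ends to $x_a$ and $x'_a$ by shortest paths. This gives $k$ walks in $G$ of length at most $CR$, which together use each edge a bounded number of times. Send mass $r/k$ along each. The resulting flow has $\|b\|_\infty\le C$ and $\sum_e|b(e)|\le CrR$, so $\|b\|^2\le CrR$.

Finally, on a nonamenable graph $p_k(x,y)$ decays exponentially, uniformly in $x$ and $y$ \cite[Section 10]{Woess}. By (F1) and (F2), a transitive graph not of linear growth falls under (i) or (ii). \qed

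\section{Proofs: Root finding algorithms}\label{sec:root}

\subsection{Proof of Theorem \ref{thm:upper} under Assumption \ref{ass:flow}}
Let $L\ge1$ be arbitrary. We show that a budget $C\sqrt L\,V(C\sqrt L)$ has error at most $5e^{-L}$. Taking $L=\log(5/\eps)$ then gives the theorem. We begin with a coarse estimate.

\begin{lemma}\label{lem:coarse}
There are $a,\beta\in(0,1)$ and $C_1\ge1$, depending only on $D$, such that the following event $\cE_1$ has probability at least $1-3e^{-L}$. Whenever a path $[o,v]$ in $\cT(\infty)$ has $\ell\ge C_1L$ edges, we have $\dist(o,v)\ge a\ell$, and each subpath of $[o,v]$ with at least $a\ell/2$ edges has passage time at least $\beta\ell$.
\end{lemma}

\begin{proof}
For $\alpha\in(0,1]$ choose $\beta_\alpha>0$ with $2D(e\beta_\alpha/\alpha)^\alpha\le e^{-2}$. Consider self-avoiding paths from $o$ with $\ell\ge L$ edges. By \eqref{eq:gamma}, the probability that one of them has a subpath of $\lceil\alpha\ell\rceil$ edges and passage time at most $\beta_\alpha\ell$ is bounded by
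\begin{equation}\label{eq:fastpath}
\sum_{\ell\ge L}D^\ell\,\ell\,(e\beta_\alpha/\alpha)^{\alpha\ell}\le\sum_{\ell\ge L}e^{-2\ell}\le e^{-L}.
\end{equation}
Next apply the second bound in \eqref{eq:gamma} along a shortest path to each vertex. With probability at least $1-e^{-L}$,
\[
T(x)\le2L+2\log(4D)\dist(o,x)\qquad\text{for all }x .
\]
Outside the event in \eqref{eq:fastpath} for $\alpha=1$ we also have $T(v)\ge\beta_1\ell$. For $\ell\ge4L/\beta_1$ these two bounds give $\dist(o,v)\ge a\ell$, with $a=\beta_1/(4\log(4D))$. Now use \eqref{eq:fastpath} with $\alpha=a/2$.
\end{proof}

Fix the constants
\begin{equation}\label{eq:kappa}
\Lambda=6+\log D,\qquad \kappa=\frac1{C_0}\min\Big\{\frac\beta4,\ \frac1{10e^3D^{30}}\Big\}.
\end{equation}
A \emph{test} is a quadruple $\xi=(\gamma,S,S',r)$ in which:
\begin{itemize}
\item $\gamma$ is a directed self-avoiding path in $G$, with $\ell_\xi\ge1$ edges;
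\item $S$ and $S'$ are disjoint subpaths of $\gamma$, with $S$ before $S'$;
\item $r\ge1$ is an integer, and $S,S'$ have diameter at least $r$.
\end{itemize}
For each test fix, once and for all, a flow $b_\xi$ from $S$ to $S'$ as in Assumption \ref{ass:flow}. Define
\begin{equation}\label{eq:psi}
\Psi_\vt(v)=\max_\xi\Big(-\kappa\ip{b_\xi}{\theta^v_\vt}-\kappa^2\|b_\xi\|^2-\Lambda\ell_\xi\Big)_+ ,
\end{equation}
where the maximum is over tests whose path lies in $\vt$ and starts at $v$. It is zero if there are none. The number of these tests is polynomial in $|\vt|$.

Let $\cE_2$ be the event that
\begin{equation}\label{eq:E2}
|N_n(\kappa b_\xi)|\le\kappa^2\|b_\xi\|^2+\Lambda\ell_\xi+L
\end{equation}
for all $n$ and all tests whose path starts or ends at $o$. At most $2D^\ell(\ell+1)^5\le2(32D)^\ell$ such tests have length $\ell$. Since $\kappa C_0\le1/2$, Theorem \ref{thm:flow} gives
\[
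\pr_o(\cE_2^c)\le4e^{-L}\sum_{\ell\ge1}(32e^{-6})^\ell\le e^{-L}.
\]
Let $\cA$ be the set of vertices $v$ such that $v\in\cT(n)$ and $\Psi_{\cT(n)}(v)\le L$ for some $n$.

\begin{lemma}\label{lem:fast}
On $\cE_2$ the following hold.
\begin{enumerate}[(a)]
\item $\Psi_{\cT(n)}(o)\le L$ for all $n$.
\item Let $v\in\cA$, and let $\ell$ be the number of edges of $[o,v]$. Let $\pi$ be a subpath of $[o,v]$ of diameter at most $R$, whose endpoints are at distance $s\ge4r$ for an integer $r\ge1$. Then $\pi$ has a subpath with at least $s/2$ edges and passage time at most
\[
2\kappa C_0R+\frac{(2\Lambda+1)\ell+2L}{\kappa r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Ages decrease along any path of $\cT(n)$ starting at $o$. So each test in \eqref{eq:psi} satisfies $\sum_x\dv b_\xi(x)h_n(x)\ge0$. Hence $-\kappa\ip{b_\xi}{\theta^o_{\cT(n)}}\le|N_n(\kappa b_\xi)|$, and \eqref{eq:E2} applies.

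(b) Choose $n$ with $\Psi_{\cT(n)}(v)\le L$, and drop $\cT(n)$ from the notation. Let $\gamma=[v,o]$, directed towards $o$. Let $S$ be the initial segment of $\pi$, stopped when it first reaches distance $r$ from its starting point. Define $S'$ in the same way from the other end of $\pi$. These segments are disjoint, and the subpath joining them has at least $s-2r\ge s/2$ edges. Let $\Delta$ be its passage time, and let $b$ be the flow of the test $(\gamma,S,S',r)$.

Every vertex of $S'$ is older than every vertex of $S$ by at least $\Delta$. Thus $\sum_x\dv b(x)h_n(x)\le-r\Delta$, and \eqref{eq:E2} gives
\[
-\kappa\ip b{\theta^o}\ge\kappa r\Delta-\kappa^2\|b\|^2-\Lambda\ell-L .
\]
On the other hand, \eqref{eq:reroot} and $2\kappa\|b\|_\infty\le1$, followed by $\Psi(v)\le L$, give
\[
-\kappa\ip b{\theta^o}\le\ell-\kappa\ip b{\theta^v}\le\ell+L+\kappa^2\|b\|^2+\Lambda\ell .
\]
Combine the two displays and use $\|b\|^2\le C_0rR$.
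\end{proof}

\begin{lemma}\label{lem:depth}
On $\cE_1\cap\cE_2$, the path $[o,v]$ has at most $C_2L$ edges for every $v\in\cA$.
\end{lemma}

\begin{proof}
Suppose it has $\ell\ge\max\{C_1L,4/a\}$ edges. Apply Lemma \ref{lem:fast}(b) with $\pi=[o,v]$, $R=\ell$ and $r=\lfloor a\ell/4\rfloor\ge a\ell/8$. Together with Lemma \ref{lem:coarse}, this yields
\[
\beta\ell\le2\kappa C_0\ell+\frac{8(2\Lambda+3)}{\kappa a}.
\]
Since $2\kappa C_0\le\beta/2$, the length $\ell$ is bounded by a constant.
\end{proof}

\noindent\textbf{Completing the proof.} Let $r=\lceil\sqrt L\rceil$ and $\rho=2Mr$. Here $M\ge2$ is an integer constant so large that $((2\Lambda+1)C_2+2)r/\kappa\le\kappa C_0\rho$. Call a vertex $p$ \emph{fast} if $B(p,\rho)$ contains a self-avoiding path with $\rho/2$ edges and passage time at most $5\kappa C_0\rho$. By \eqref{eq:gamma} and \eqref{eq:kappa},
\begin{equation}\label{eq:pfast}
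\pr(p\text{ is fast})\le D^{2\rho}D^{\rho/2}(10e\kappa C_0)^{\rho/2}\le(eD^{12})^{-\rho}.
\end{equation}

Work on $\cE_1\cap\cE_2$, and let $\cS$ be the union of the paths $[o,v]$ over $v\in\cA$. Every $p\in\cS$ with $\dist(o,p)\ge\rho$ is fast. Indeed, follow the tree from $p$ towards $o$ until the distance from $p$ first equals $\rho$. Apply Lemma \ref{lem:fast}(b) to this path with $s=\rho$ and $R=2\rho$, and use Lemma \ref{lem:depth} and $L\le r^2$.

Let $\Pi\ni o$ be a maximal subset of $\cS$ with pairwise distances greater than $2\rho$. The balls of radius $2\rho$ around $\Pi$ cover $\cS$. Since $\cS$ is connected, $\Pi$ is connected in the graph $G'$ that joins vertices at distance at most $5\rho$.

If $|\Pi|>r$, there is therefore a $G'$-connected set consisting of $o$ and $r$ fast vertices, with pairwise distances greater than $2\rho$. The degrees in $G'$ are at most $D^{6\rho}$. Encoding a connected set by a walk around a spanning tree shows that there are at most $D^{12\rho r}$ candidates for this set. For each candidate the $r$ balls of radius $\rho$ are disjoint, so their centers are fast independently. By \eqref{eq:pfast}, such a set exists with probability at most $e^{-\rho r}\le e^{-L}$.

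Thus with probability at least $1-5e^{-L}$ we have both $|\cA|\le rV(2\rho)$ and $\Psi_{\cT(n)}(o)\le L$ for all $n$. On this event $o\in H_{K,\Psi}(\cT(n))$ for all $n$, provided $K\ge rV(2\rho)$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
The case $d=1$ of part (b) is treated in Section \ref{sec:linear}. For the other cases, define under $\pr_o$
\[
\sigma(w)=\sum_{x\in[o,w]}T(x).
\]

\begin{lemma}[Moving the root]\label{lem:reroot}
Let $\vt$ be a subtree with $n$ vertices containing $o$ and $w$, and let $U>0$. Then
\[
\pr_w(\cT(n)=\vt)\ge e^{-2DU}\,\pr_o\big(\cT(n)=\vt,\ \sigma(w)\le U<\tau_n\big).
\]
\end{lemma}

\begin{proof}
Let $\pi=[o,w]$ have $\ell$ edges. We may assume $\ell\ge1$. Let $Q$ be the law of the process started with the tree $\pi$ already infected at time zero.

Under $\pr_o$, the event $\cT(n)=\vt$ with infection times $(T(y))_{y\in\vt\setminus\{o\}}$ has density
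\[
\exp\Big(-\int_0^{\tau_n}|\partial A(s)|\,ds\Big)
\]
on the set of times that increase away from $o$. Suppose that $\sigma(w)\le U<\tau_n$. Then the last vertex to be infected is not on $\pi$. The times $(T(y))_{y\in\vt\setminus\pi}$ therefore form a history under $Q$ that produces $\vt$ at the same final time. The density of that history is
\[
\exp\Big(-\int_0^{\tau_n}|\partial(A(s)\cup\pi)|\,ds\Big)\ge e^{-DU}\exp\Big(-\int_0^{\tau_n}|\partial A(s)|\,ds\Big),
\]
because $|\partial(A\cup\pi)|\le|\partial A|+D|\pi\setminus A|$ and $\int_0^{\tau_n}|\pi\setminus A(s)|\,ds=\sigma(w)$.

The $\ell$ times on $\pi\setminus\{o\}$ are increasing and have sum at most $U$. They range over a set of volume at most $U^\ell/(\ell!)^2$. Integrating them out gives
\[
\pr_o\big(\cT(n)=\vt,\ \sigma(w)\le U<\tau_n\big)\le e^{DU}\frac{U^\ell}{(\ell!)^2}\,Q(\cT(n)=\vt).
\]
Also $\pr_w(\cT(\ell+1)=\pi)\ge1/(D^\ell\ell!)$. By the Markov property, $Q(\cT(n)=\vt)\le D^\ell\ell!\,\pr_w(\cT(n)=\vt)$. Finally $(DU)^\ell/\ell!\le e^{DU}$.
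\end{proof}

Fix a constant $C_*\geq1$ and an integer $\rho\ge3$. A \emph{skeleton with $m$ marks} is a finite connected subgraph $\fs\ni o$, with a level $j(e)\in\{0,1,\dots\}$ on each edge and a set $\Pi$ of $m$ of its vertices, such that:
\begin{enumerate}[(S1)]
\item the points of $\Pi$ are at pairwise distances greater than $2\rho$, and $\fs$ has at most $C_*m\rho$ vertices;
\item $\sum_{e\in\fs}(1+j(e))\le C_*\rho^2$;
\item each endpoint of an edge of level $j$ is joined to $o$ by a path in $\fs$ along which $\sum_e8^{-j(e)}\le C_*\rho4^{-j}$.
\end{enumerate}
In the next two lemmas, constants may depend on $C_*$ but not on $\rho$.

\begin{lemma}\label{lem:skeleton}
Given a skeleton, with $\pr_o$-probability at least $e^{-C\rho^2}$ at least half of the points $p\in\Pi$ satisfy $\sigma(w)\le C\rho^2$ for all $w\in B(p,\rho)$.
\end{lemma}

\begin{proof}
We intersect three events. Write $|\fs|$ for the number of vertices of $\fs$.

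Let $F_1$ be the event that $\omega_e\in[8^{-j(e)}/2,\,8^{-j(e)}]$ for all edges $e\in\fs$. By (S2), $\pr(F_1)\ge e^{-3C_*\rho^2}$.

Put $c_0=1/(3eD)$. Let $F_2$ be the event that every self-avoiding path which starts at a vertex of $\fs$ and uses no edge of $\fs$ has passage time at least $c_0$ times its length. For a single starting vertex this event is increasing in the weights. By \eqref{eq:gamma} it fails with probability at most $\sum_{k\ge1}(Dec_0)^k=1/2$. Harris' inequality gives $\pr(F_2)\ge2^{-|\fs|}$.

For $p\in\Pi$, fix a shortest path from $p$ to each $w\in B(p,\rho)$. Call $p$ \emph{good} if, on each of these paths, the edges outside $\fs$ have total weight at most $M\rho$. The points of $\Pi$ are good independently, and each fails with probability at most $D^{2\rho}2^\rho e^{-M\rho/2}$. Let $F_3$ be the event that at least half of them are good. By (S1), for a large constant $M$,
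\[
\pr(F_3^c)\le2^m\big(D^{2\rho}2^\rho e^{-M\rho/2}\big)^{m/2}\le2^{-|\fs|-1}.
\]
So $\pr(F_2\cap F_3)\ge2^{-|\fs|-1}$. The event $F_2\cap F_3$ is independent of $F_1$, and $|\fs|\le C_*\rho^2+1$ by (S2). Hence $\pr(F_1\cap F_2\cap F_3)\ge e^{-C\rho^2}$.

Work on this intersection. By (S3), both endpoints of an edge of level $j$ are infected by time $C_*\rho4^{-j}$. If $p$ is good and $w\in B(p,\rho)$, then $T(w)\le(C_*+1+M)\rho$. Assign each vertex of $[o,w]$ other than $o$ to the edge through which it was infected.

The edges of $[o,w]$ outside $\fs$ form runs, each starting at a vertex of $\fs$. By $F_2$ there are at most $T(w)/c_0$ such edges. They contribute at most $T(w)^2/c_0\le C\rho^2$ to $\sigma(w)$.

The edges of level $j$ on $[o,w]$ have all been crossed by time $C_*\rho4^{-j}$, and each has weight at least $8^{-j}/2$. So there are at most $2C_*\rho2^j$ of them, and they contribute at most $2C_*^2\rho^22^{-j}$. Summing over $j$ completes the proof.
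\end{proof}

\begin{lemma}\label{lem:error}
If there is a skeleton with $m$ marks, then every algorithm $H$ of budget $K\le m\underline V(\rho)/4$ satisfies
\[
\liminf_{n\to\infty}\ \sup_w\ \pr_w\big(w\notin H(\cT(n))\big)\ge e^{-C\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $W=\bigcup_{p\in\Pi}B(p,\rho)$, so that $|W|\le e^{C\rho^2}$. Let $U=C\rho^2$ be the bound in Lemma \ref{lem:skeleton}. Summing Lemma \ref{lem:reroot} over $\vt$ and $w$ gives
\[
\sum_{w\in W}\pr_w\big(w\notin H(\cT(n))\big)\ge e^{-2DU}\,\E_o\Big[\#\{w\in W\setminus H(\cT(n)):\sigma(w)\le U\};\ \tau_n>U\Big].
\]
On the event of Lemma \ref{lem:skeleton}, at least $m\underline V(\rho)/2>K$ vertices of $W$ have $\sigma(w)\le U$. The count on the right is then at least one. Since $\pr_o(\tau_n\le U)\to0$, dividing by $|W|$ proves the claim.
\end{proof}

\noindent\textbf{Completing the proof.} Take $\rho=\lfloor c\sqrt L\rfloor$, with $c$ so small that the bound in Lemma \ref{lem:error} exceeds $\eps$. Then $K(\eps)>m\underline V(\rho)/4$ whenever a skeleton with $m$ marks exists. It remains to construct skeletons, with $C_*$ independent of $\rho$.

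For part (a), let $m=\lceil\rho/\log\rho\rceil$. Let $\fs$ be a shortest path from $o$ with $3m\rho$ edges, and mark the vertices at distances $3\rho,6\rho,\dots,3m\rho$ from $o$. Give every edge the level $\lceil\log_2m\rceil$. Conditions (S1)--(S3) are immediate.

For part (b) with $d>1$, let $J=\lceil(\log_2\rho)/d\rceil$. For $0\le j\le J$, let $\Pi_j\ni o$ be a maximal subset of $B(o,2^{J+1}\rho)$ with pairwise distances greater than $2^{j+1}\rho$. Then $\Pi_J=\{o\}$, and comparison of volumes gives
\[
c\,2^{(J-j)d}\le|\Pi_j|\le C\,2^{(J-j)d}.
\]
For $j<J$, join each point of $\Pi_j$ to a nearest point of $\Pi_{j+1}$ by a shortest path, which we call a $j$-path. It has at most $2^{j+2}\rho$ edges. Let $\fs$ be the union of all these paths. The level of an edge is the largest $j$ such that the edge lies on a $j$-path.

Take $\Pi=\Pi_0$, so that $m$ is of order $2^{Jd}$, which is of order $\rho$. Since $d>1$,
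\[
\sum_{e\in\fs}(1+j(e))\le C\sum_{j<J}2^{(J-j)d}\,2^j\rho\,(1+j)\le Cm\rho .
\]
This gives (S1) and (S2). From an endpoint of an edge of level $j$, follow a $j$-path, then a $(j+1)$-path, and so on up to $o$. The sum in (S3) is at most $\sum_{i\ge j}2^{i+2}\rho8^{-i}\le6\rho4^{-j}$. Hence $K(\eps)\ge c\rho^{d+1}$. \qed

\section{Proofs: Graphs of linear growth}\label{sec:linear}
In this section $G$ is transitive and has linear growth.

\subsection{A harmonic coordinate}
Let $f$ be the automorphism in (F3). No nonzero power of $f$ fixes a vertex, since otherwise all orbits would be finite. Among functions with $\phi\circ f=\phi+1$, choose one minimizing the sum of $(\nabla\phi)^2$ over representatives of the finitely many edge orbits. Varying $\phi$ on one vertex orbit shows that it is harmonic. As there are finitely many vertex orbits,
\begin{equation}\label{eq:qi}
c\dist(x,y)-C\le|\phi(x)-\phi(y)|\le C\dist(x,y).
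\end{equation}

Say that an edge $(x,y)$ \emph{crosses level $s$} if $\phi(x)\le s<\phi(y)$. By harmonicity, the sum of $\phi(y)-\phi(x)$ over these edges does not depend on $s$. Rescale $\phi$ so that this sum is $1$. Then $|\nabla\phi|\le1$. The values of $\phi$ lie in finitely many arithmetic progressions with a common step, so distinct values differ by at least some $\delta\in(0,1]$. In particular, at most $1/\delta$ edges cross any level.

Fix a bi-infinite geodesic $(x_i)_{i\in\bZ}$ of $G$. By \eqref{eq:qi}, $\phi$ tends to $+\infty$ along one half of it and to $-\infty$ along the other. So it joins the two ends of $G$, and every vertex is within bounded distance of it.

Let $i_{vw}$ be the unit current flow from $v$ to $w$, and let $\cR(v,w)$ be the effective resistance. We use the following standard properties \cite[Chapters 2 and 9]{LP}:
\[
\dv i_{vw}=\delta_v-\delta_w,\qquad\|i_{vw}\|_\infty\le1,\qquad\|i_{vw}\|^2=\cR(v,w),
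\]
and the sum of $i_{vw}$ along any path from $v$ to $w$ equals $\cR(v,w)$. We claim that
\begin{equation}\label{eq:res}
c\dist(v,w)-C\le\cR(v,w)\le|\phi(v)-\phi(w)|+C .
\end{equation}
The lower bound is the Nash-Williams inequality, applied to the edges crossing levels spaced two apart.

For the upper bound we may assume $\phi(w)>\phi(v)+2$. Restrict $-\nabla\phi$ to the edges with both endpoints in $\{\phi(v)\le\phi\le\phi(w)\}$. Integrating over levels shows that this flow has energy at most $\phi(w)-\phi(v)$. Its divergence is bounded and is supported within bounded distance of $v$ and of $w$, with total $1$ at the first face of the slab and $-1$ at the second. A bounded correction on boundedly many edges turns it into a unit flow from $v$ to $w$. Thomson's principle gives \eqref{eq:res}.

\begin{lemma}\label{lem:strict}
If $G\ne\bZ$, there is $\eta\in(0,1)$ such that for all $L\ge1$, with probability at least $1-2e^{-L}$,
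\[
T(w)\ge(1+\eta/2)\,\cR(o,w)-CL\qquad\text{for all }w .
\]
\end{lemma}

\begin{proof}
We first show that for each vertex $u$, some edge $(x,y)$ crossing level $\phi(u)$ has $x\ne u$. Otherwise deleting $u$ would leave two infinite components. By transitivity the same would hold for every vertex. As $G$ has just two ends, every vertex would lie on $(x_i)$, and then $G=\bZ$.

Let $X(s)=\max_{A(s)}\phi$. Let $\chi(s)$ indicate that this maximum is attained at two or more vertices. Put $Z=X+\eta\chi$, with $\eta<\delta$ to be chosen. The drift of $X$ is
\[
\mu=\sum(\phi(y)-X),
\]
summed over edges $(x,y)$ with $x\in A(s)$ and $\phi(y)>X$. These edges cross level $X$, so $\mu\le1$.

Suppose $\chi=0$, and let $u$ be the unique maximizer. Take an edge $(x,y)$ crossing level $X$ with $x\ne u$. Either $x\notin A(s)$, or $\phi(x)\le X-\delta$. In both cases $\mu\le1-\delta$. The indicator $\chi$ switches to $1$ at a bounded rate. So the drift of $Z$ is at most $1-\delta+C\eta$, which is at most $1-\eta$ for small $\eta$.

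Suppose $\chi=1$. The sum defining $\mu$ has at least $\mu$ terms, and each corresponding jump resets $\chi$ to $0$. So the drift of $Z$ is at most $(1-\eta)\mu\le1-\eta$.

The jumps of $Z$ are bounded and occur at a bounded rate. Hence $\exp(\lambda(Z(s)-(1-\eta/2)s))$ is a supermartingale for some constant $\lambda>0$. With probability at least $1-e^{-L}$ we therefore have
\[
X(s)-\phi(o)\le(1-\eta/2)s+L/\lambda\qquad\text{for all }s .
\]
Take $s=T(w)$, repeat the argument for $-\phi$, and use \eqref{eq:res}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} for linear growth}
With $\eta$ as in Lemma \ref{lem:strict}, define
\[
\Psi_\vt(v)=\max_{w\in\vt}\Big((1+\eta/4)\cR(v,w)-\ip{i_{vw}}{\theta^v_\vt}\Big).
\]
Apply Theorem \ref{thm:flow} to $\kappa i_{ow}$, now with $\kappa=\eta/8$ and $x=L+\kappa^2\cR(o,w)$. By \eqref{eq:res} and linear growth, the failure probabilities sum over $w$ to at most $Ce^{-L}$. Outside these events,
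\[
|N_n(i_{ow})|\le(\eta/4)\cR(o,w)+L/\kappa\qquad\text{for all }n\text{ and }w .
\]
For $w\in\cT(n)$ we have $h_n(o)-h_n(w)=T(w)$. Together with Lemma \ref{lem:strict}, this shows that with probability at least $1-Ce^{-L}$,
\[
\ip{i_{ow}}{\theta^o_{\cT(n)}}\ge(1+\eta/4)\cR(o,w)-C_3L\qquad\text{for all }n\text{ and }w\in\cT(n).
\]
On this event $\Psi_{\cT(n)}(o)\le C_3L$. For any $v\in\cT(n)$, \eqref{eq:reroot} gives
\[
\ip{i_{vo}}{\theta^v_{\cT(n)}}=2\cR(o,v)-\ip{i_{ov}}{\theta^o_{\cT(n)}}\le(1-\eta/4)\cR(o,v)+C_3L .
\]
Thus $\Psi_{\cT(n)}(v)\ge(\eta/2)\cR(o,v)-C_3L$. By \eqref{eq:res}, at most $CL$ vertices ever have score at most $C_3L$. A budget $CL$ therefore has error at most $Ce^{-L}$. Since $\sqrt L\,V(\sqrt L)$ is of order $L$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:lower}(b) for $d=1$ and of Theorem \ref{thm:main}(a)}
Extend the geodesic $(x_i)$ to a spanning tree of $G$ by joining every other vertex to a neighbor closer to the geodesic. Let $Y_i$ be the set of vertices attached to $x_i$ in this way, including $x_i$. The sets $Y_i$ have bounded size, and $Y_i$ and $Y_j$ can be adjacent in $G$ only if $|i-j|\le C$.

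Given a budget $K$, let $\vt$ be the subtree on $Y_1\cup\dots\cup Y_{2K}$. Starting from $x_i$ with $1\le i\le2K$, we can build $\vt$ by filling in
\[
Y_i,\ Y_{i+1},\ \dots,\ Y_{2K},\ Y_{i-1},\ \dots,\ Y_1
\]
in this order. The edge boundary stays bounded throughout, so $\pr_{x_i}(\cT(|\vt|)=\vt)\ge C^{-K}$. After that, the law of the process does not depend on $i$, and any output misses at least half of $x_1,\dots,x_{2K}$. So for each $n\ge|\vt|$, some root $x_i$ has error probability at least $C^{-K}/2$. This gives $K(\eps)\ge c\log(1/\eps)$.

Finally let $G=\bZ$. The tree $\cT(n)$ is an interval, and the number of its vertices to the left of the root is binomial with parameters $n-1$ and $1/2$. So each interval has probability at most $C/\sqrt n$, whatever the root. Roots in $\{1,\dots,n\}$ can produce at most $2n$ intervals. Hence any algorithm of budget $K$ satisfies
\[
\frac1n\sum_{o=1}^n\pr_o\big(o\in H(\cT(n))\big)\le\frac{2CK}{\sqrt n}\longrightarrow0 ,
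\]
and $K(\eps)=\infty$. \qed

\end{document}
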